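# Simple modules of quantum matrices and quantum determinantal rings at every root of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakobsen and Jøndrup found the largest dimension of a simple module over the quantized algebra of square matrices of rank at most $r$, at odd roots of unity. We classify all simple modules, for all rectangular sizes and all ranks, at roots of unity of any order and in any characteristic. We give their dimensions and their number over each point. We deduce a closed formula for the PI degree of every quantum determinantal ring, and the skew normal form of the matrix of every diagram.

## 1. Results

Let $\mathbb K$ be an algebraically closed field and $q\in\mathbb K$ a root of unity of order $\ell$. Let $e$ be the order of $q^2$, so $e=\ell$ for odd $\ell$ and $e=\ell/2$ for even $\ell$. The algebra $R=\mathcal O_q(M_{m,n})$ has generators $X_{ij}$ and, for $i<k$ and $j<l$, relations
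$$X_{ij}X_{il}=qX_{il}X_{ij},\qquad X_{ij}X_{kj}=qX_{kj}X_{ij},\qquad X_{il}X_{kj}=X_{kj}X_{il},$$
$$X_{ij}X_{kl}-X_{kl}X_{ij}=(q-q^{-1})X_{il}X_{kj}.$$
Write $[I|J]$ for the quantum minor on rows $I$ and columns $J$, with $[\emptyset|\emptyset]=1$. Let $\mathcal I_{r+1}$ be the ideal generated by the minors of size $r+1$. The *quantum determinantal ring* is $R/\mathcal I_{r+1}$.

### The point under a module

The elements $Y_{ij}=X_{ij}^e$ generate a copy of $\mathcal O_\theta(M_{m,n})$, where $\theta=q^{e^2}$ (see (5) below). Here $\theta=-1$ if $\ell\equiv2\pmod4$, and $\theta=1$ otherwise.

Put $\Omega=\{1,\dots,m\}\sqcup\{\bar1,\dots,\bar n\}$. For odd $\ell$, put $\mathcal C=\mathbb K$ and $\gamma_x=1$ for $x\in\Omega$. For even $\ell$, let $\mathcal C$ be the algebra with generators $\gamma_x$ ($x\in\Omega$) and these relations: $\gamma_x^2=1$; distinct generators $\theta$-commute if both are barred or both are unbarred; otherwise they commute.

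Put $\gamma_{ij}=\gamma_i\gamma_{\bar j}$. Each matrix $p\in M_{m,n}(\mathbb K)$ defines a homomorphism
$$\phi_p:\mathbb K\langle Y_{ij}\rangle\to\mathcal C,\qquad Y_{ij}\mapsto p_{ij}\gamma_{ij}.$$
An $R$-module *lies over* $p$ if it is killed by $\ker\phi_p$. For odd $\ell$ this means that $X_{ij}^\ell$ acts as $p_{ij}$.

### Invariants of $p$

Let $p^{\rm rev}$ be $p$ with its columns reversed, and put
$$\hat p=\begin{pmatrix}p^{\rm rev}&1_m\\ 1_n&0\end{pmatrix}.$$
Label its rows $1,\dots,m,\bar n,\dots,\bar1$ and its columns $\bar n,\dots,\bar1,1,\dots,m$. By the Bruhat decomposition, $\hat p=g_-wg_+$ with $g_-$ lower triangular, $g_+$ upper triangular and $w$ a unique permutation matrix. Define:

- $N=mn-\operatorname{inv}(w)$, where inv counts inversions.
- $\tau$, the permutation of $\Omega$ such that row $x$ of $w$ has its $1$ in column $\tau(x)$.
- $\nu$, the number of cycles of $\tau$ of even length.
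- $G$, the graph on $\Omega$ with an edge $i\bar j$ whenever $p_{ij}\ne0$, and $c$, its number of components.

We shall see that every cycle of $\tau$ lies in one component of $G$. For a component $C$, let $o_C$ be the number of cycles of odd length in $C$, including fixed points. For even $\ell$, put $h=\sum_C h_C$, where
$$h_C=\begin{cases}(|C|-o_C)/2&\text{if }4\mid\ell\text{ and }o_C>0,\\ \lfloor(|C|-1)/2\rfloor&\text{otherwise.}\end{cases}$$

**Theorem A.**

1. Every simple $R$-module lies over some $p$. This $p$ is unique for odd $\ell$, and unique up to changing signs of rows and columns for even $\ell$. The module is killed by $\mathcal I_{r+1}$ if and only if $\operatorname{rank}p\le r$.
2. For every $p$, the simple modules over $p$ are as follows.

| | dimension of each | number of isomorphism classes |
|---|---|---|
| $\ell$ odd | $\ell^{(N-\nu)/2}$ | $\ell^{\nu}$ |
| $\ell$ even | $2^{h}e^{(N-\nu)/2}$ | $2^{m+n-c-2h}e^{\nu}$ |

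The proof constructs these modules, bijectively, from the simple modules of an explicit twisted group algebra of a finite abelian group.

**Theorem B.** Let $1\le r\le\min(m,n)$ and $g=\gcd(r,m-n)$. Put
$$s=\begin{cases}\frac12\big(r(m+n-r)-g\big)&\text{if }(m-n)/g\text{ is even},\\[2pt] \frac12\,r(m+n-r)&\text{if }(m-n)/g\text{ is odd}.\end{cases}$$
Over any field containing $q$,
$$\operatorname{PIdeg}(R/\mathcal I_{r+1})=\begin{cases}\ell^s&\text{if }\ell\text{ is odd},\\ 2^{(m+n-g)/2}(\ell/2)^s&\text{if }4\mid\ell\text{ and }(m-n)/g\text{ is odd},\\ 2^{\lfloor(m+n-1)/2\rfloor}(\ell/2)^s&\text{otherwise.}\end{cases}$$

For $m=n$ and odd $\ell$ this is the formula $\ell^{nr-r(r+1)/2}$ of [JJ].

Now let $D$ be any set of boxes $(i,j)$, ordered lexicographically. Let $M(D)$ be the skew-symmetric matrix whose entry above the diagonal is $1$ for two boxes in a common row or column, and $0$ otherwise. Let $\tau_D$ be the product of the transpositions $(i\ \bar j)$, $(i,j)\in D$, in this order. Define $\nu$, $C$ and $o_C$ as above, using $\tau_D$ and the graph on $\Omega$ with edge set $D$.

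**Theorem C.** The skew normal form of $M(D)$ over $\mathbb Z$ has $(|D|-\nu)/2$ nonzero blocks $\left(\begin{smallmatrix}0&d\\-d&0\end{smallmatrix}\right)$. Exactly $\sum_C\lfloor(|C|-1)/2\rfloor$ of them have $d=1$. Exactly $\sum_{C:\,o_C>0}\lfloor(o_C-1)/2\rfloor$ have $d=4$. All others have $d=2$.

### Previous work and what is new

**Degrees.** Besides the odd square case, [JJ] states the square case for even $\ell$. For full rectangles it shows $d\in\{1,2,4\}$, but counts the blocks with $d=4$ only when the shorter side is prime.

Bell, Launois and Rogers [BLR] treat square determinantal rings over any field. They also prove that the invariant factors of every $M(D)$ are powers of $2$. The rank of $M(D)$ was found in [BCL]. For odd $\ell$, these facts express the PI degrees of partition subalgebras [BLR] and of quotients by Cauchon ideals [LLR] through cycles of a permutation. Thus the first line of Theorem B is an evaluation of known formulas.

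**All simple modules.** Over $\mathbb C$, for odd $\ell$ satisfying their hypotheses, De Concini and Procesi [DP2] found the dimensions and numbers of simple modules of quantum Schubert cells, which include $R$. Panov [P] treats quantum solvable algebras. Both use Poisson geometry. Bera and Mukherjee [BM] classify simple modules of two-parameter $2\times2$ quantum matrices. The recent papers [SZ, TZ] on related algebras assume odd order and characteristic zero.

**New here.** To my knowledge, the following are new:

- Theorem A for general $m,n$ at even order, and at any order in positive characteristic.
- Theorem B for general rectangular sizes at even order.
- The bound $d\mid4$ and the multiplicities in Theorem C for general diagrams. This also completes the count for rectangles begun in [JJ].

At even order the Bruhat cell no longer determines the dimension. A generic $2\times2$ matrix and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ both have $w=1$, but the simple modules over them have dimensions $\ell$ and $\ell/2$.

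**Borrowed ideas.** The matrix $\hat p$ comes from [BGY], and the three types of boxes in §3 are Deodhar's [D]. The change of variable in §4 is in the spirit of Cauchon's deleting derivations [C]. The reflection recursion in §5 is known when $2$ is invertible; see [DKP, BCL, TZ].

## 2. Quantum minors

Number the boxes $1,\dots,mn$ lexicographically, and write $X_t,Y_t,p_t,\gamma_t$ for the objects attached to box $t$. Give $\Lambda=\mathbb Z^\Omega$ its standard inner product. Grade $R$ by $\deg X_{ij}=\beta_{ij}=\epsilon_i-\epsilon_{\bar j}$.

The first $t$ boxes form a Young diagram $\lambda_t$. Their generators generate a subalgebra $R_t=R_{t-1}[X_t;\sigma_t,\delta_t]$, where $\sigma_t(x)=q^{-(\beta_t,\deg x)}x$. In particular, $R$ is a domain with a basis of ordered monomials.

We write $I+i$ and $I-i$ for adding and removing an element. We use three standard facts. They are identities over $\mathbb Z[q^{\pm1}]$, so they hold for every $q$ and $\mathbb K$.

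**Laplace expansions** [PW]. If $|J|=|I|+1$, then
$$\sum_{j\in J}(-q)^{\#\{j'\in J:\,j'<j\}}X_{ij}[I|J-j]=(-q)^{\#\{i'\in I:\,i'<i\}}[I+i|J].\tag{1}$$
If $|I|=|J|+1$, then
$$\sum_{i\in I}(-q)^{\#\{i'\in I:\,i'>i\}}[I-i|J]X_{ij}=(-q)^{\#\{j'\in J:\,j'>j\}}[I|J+j].\tag{2}$$
The right sides are read as $0$ when $i\in I$, respectively $j\in J$.

**Commutation with a generator** [G]. For suitable scalars $*$,
$$q^{[i\in I]}X_{ij}[I|J]+\sum_{k\in I,\,k<i}*\,X_{kj}[I+i-k|J]=q^{[j\in J]}[I|J]X_{ij}+\sum_{l\in J,\,l>j}*\,[I|J+j-l]X_{il}.\tag{3}$$
The exponents are indicators. The first sum is absent if $i\in I$, and the second if $j\in J$. The transposed identity also holds. In particular, a minor commutes with its own entries.

**Sylvester's identity** [KL]. For a square quantum matrix with $X_{11}$ inverted, the elements
$$X'_{ij}=X_{ij}-X_{i1}X_{11}^{-1}X_{1j}=X_{11}^{-1}[1i|1j]\qquad(i,j\ge2)$$
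form a quantum matrix and commute with $X_{11}$, and
$${\det}_qX=X_{11}\,{\det}_qX'.\tag{4}$$

For $i<k$ and $j<l$, the commutator $[X_{ij}^e,X_{kl}]$ is a multiple of $(q-q^{-1})(1+q^2+\dots+q^{2e-2})=0$. Since $q^e=\pm1$, we get
$$Y_sX_t=q^{e(\beta_s,\beta_t)}X_tY_s\qquad\text{for all }s,t.\tag{5}$$
So the $X_s^\ell$ are central, and simple $R$-modules are finite-dimensional.

**Lemma 1.** Let $\Delta=[I|J]$, let $a$ exceed all elements of $I$, and let $b$ exceed all elements of $J$. Put $X=X_{ab}$ and $\Delta^+=[I+a|J+b]$. Then
$$\Delta X=q^2X\Delta+(1-q^2)\Delta^+.$$

*Proof.* Put $E=\Delta^+-\Delta X$. Each monomial of $E$ consists of one $X_{ib}$ with $i\in I$, one $X_{aj}$ with $j\in J$, and entries of $\Delta$. By (3) and its transpose, $\Delta X_{ib}=qX_{ib}\Delta$ and $\Delta X_{aj}=qX_{aj}\Delta$. Hence $\Delta E=q^2E\Delta$. Now use $\Delta\Delta^+=\Delta^+\Delta$ and cancel $\Delta$ on the left. ∎

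**Lemma 2.** We have $[I|J]^e=\det_\theta(Y_{ij})_{i\in I,j\in J}$. Consequently,
$$\phi_p([I|J]^e)=\det(p_{I,J})\,\gamma_I\gamma_{\bar J},\tag{6}$$
where $\gamma_I$ and $\gamma_{\bar J}$ are products of generators in increasing order of index.

*Proof.* We induct on the size, using (4). Put $z=X_{i1}X_{11}^{-1}X_{1j}$. The relations give $z^e=Y_{i1}Y_{11}^{-1}Y_{1j}$ and $zX'_{ij}=q^2X'_{ij}z$. The $q$-binomial theorem applied to $X_{ij}=X'_{ij}+z$ gives
$$(X'_{ij})^e=Y_{ij}-Y_{i1}Y_{11}^{-1}Y_{1j}.$$
Raise (4) to the power $e$, apply the induction hypothesis to $X'$, and then apply (4) to the $\theta$-matrix $Y$. This proves the first claim.

For (6), note that reordering the factors $\gamma_{\bar j}$ turns $(-\theta)^{\operatorname{inv}\pi}$ into $(-1)^{\operatorname{inv}\pi}$. ∎

**Lemma 3.** Every simple module $V$ lies over some $p$, which is unique in the sense of Theorem A.

*Proof.* For odd $\ell$ this is Schur's lemma. Let $\ell$ be even. Grade $\mathcal C$ by $\Lambda/\ell\Lambda$, with $\deg\gamma_x=e\epsilon_x$ for $x\in\Omega$. Then every $\phi_p$ is graded.

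The operators $Y_s\otimes\gamma_s$ on $V\otimes\mathcal C$ commute. Let $p_s$ be their eigenvalues on a common eigenvector. A monomial $M$ in the $Y_s$ of degree $0$ modulo $\ell$ is central by (5). Evaluating on the eigenvector shows that it acts on $V$ by the scalar $\phi_p(M)$. In particular $Y_s^2$ acts by $p_s^2$. Since $Y_s$ is normal, it acts as zero if $p_s=0$, and invertibly otherwise.

Take a homogeneous element of $\ker\phi_p$. Discard the monomials involving a $Y_s$ with $p_s=0$, and multiply by one of the remaining monomials, if there is any. The result has degree $0$ and lies in $\ker\phi_p$, so it kills $V$. Hence $V$ lies over $p$.

The module determines each $p_s^2$ and the product of the $p_s$ around each cycle of $G$. These determine $p$ up to row and column signs. Such sign changes preserve $\ker\phi_p$, because $\gamma_x\mapsto-\gamma_x$ is an automorphism of $\mathcal C$. ∎

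A *block* is a product of intervals $B=[i_0,i_1]\times[j_0,j_1]$. Call $B\subseteq\lambda_t$ *$t$-good* if $\lambda_t$ has no box with $i<i_0$ and $j<j_0$, and no box with $i>i_1$ and $j>j_1$.

**Lemma 4.** Let $B$ be $t$-good, and let $\mathcal M$ be the span of its quantum minors of one fixed size. Then $\mathcal MX_u\subseteq\sum_{v\le t}X_v\mathcal M$ for all $u\le t$.

*Proof.* Write $u=(i,j)$. By goodness, either $i\le i_1$ and $j\ge j_0$, or $i\ge i_0$ and $j\le j_1$.

In the first case, solve (3) for $[I|J]X_{ij}$. All minors that occur belong to $B$. All generators that occur belong to $\lambda_t$, since it is a Young diagram containing $B$ and $(i,j)$. The terms $[I|J+j-l]X_{il}$ are handled by descending induction on $j$. In the second case, use the transposed identity. ∎

## 3. Three types of boxes

Fix $p$. For a block $B$, write $\operatorname{rk}B$ for the rank of the corresponding submatrix of $p$. Empty blocks have rank $0$.

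**Lemma 5.** For each box $t=(a,b)$ one can choose $i_0\le a$ and $j_0\le b$, at least one of them equal to $1$, so that the following holds. Put
$$B=[i_0,a-1]\times[j_0,b-1],\qquad B^+=[i_0,a]\times[j_0,b],$$
$$B_1=[i_0,a-1]\times[j_0,b],\qquad B_2=[i_0,a]\times[j_0,b-1],$$
and $\rho=\operatorname{rk}B$. Then $t$ has one of three types:

| type | $\operatorname{rk}B_1=\operatorname{rk}B_2$ | $\operatorname{rk}B^+$ |
|---|---|---|
| 0 | $\rho$ | $\rho$ |
| 1 | $\rho$ | $\rho+1$ |
| 2 | $\rho+1$ | $\rho+2$ |

If $D$ is the set of boxes of type 1 and $n_2$ is the number of boxes of type 2, then
$$N=|D|+2n_2,\qquad \tau=\tau_D.$$
For $(a,b)\in D$, the vertices $a$ and $\bar b$ lie in the same component of $G$.

*Proof.* Let $\hat p_t$ be the $\Omega\times\Omega$ matrix with $1$ at each $(x,x)$, with $p_{ij}$ at $(i,\bar j)$ for $(i,j)\in\lambda_t$, and with zeros elsewhere. Order its columns as for $\hat p$. Order its rows by the shuffle of $1,\dots,m$ and $\bar n,\dots,\bar1$ in which $i$ precedes $\bar j$ exactly when $(i,j)\in\lambda_t$.

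The Bruhat decomposition of $\hat p_t$ gives $w_t$ and $\tau_t$ as in §1. The submatrix on an initial set $P$ of rows and an initial set $L$ of columns has rank $|\tau_t(P)\cap L|$. We have $w_0=1$, $\tau_0=1$ and $\hat p_{mn}=\hat p$.

Put $P=\{1,\dots,a-1\}\cup\{\bar j:j>b\}$. In passing from $t-1$ to $t$, the row order changes from $P,\bar b,a,\dots$ to $P,a,\bar b,\dots$, and a multiple of row $\bar b$ is added to row $a$. Hence $\tau_t$ is either $\tau_{t-1}$ or $\tau_{t-1}\circ(a\ \bar b)$.

Let $y$ be the earlier and $y'$ the later of the columns $\tau_{t-1}(a)$, $\tau_{t-1}(\bar b)$. Rows $a$ and $\bar b$ vanish before column $\bar b$. All rows in $P+a+\bar b$ vanish after column $a$. So the set $L$ of columns up to and including $y$ has the form
$$L=\{\bar n,\dots,\bar j_0\}\cup\{1,\dots,i_0-1\},$$
with $i_0,j_0$ as in the statement.

Put $k=n-b+i_0-1$. Eliminating unit rows and unit columns gives these ranks for $\hat p_t$ on the columns $L$:

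| rows | $P$ | $P+\bar b$ | $P+a$ | $P+a+\bar b$ |
|---|---|---|---|---|
| rank | $k+\operatorname{rk}B_1$ | $k+1+\rho$ | $k+\operatorname{rk}B^+$ | $k+1+\operatorname{rk}B_2$ |

All but the third are the same for $\hat p_{t-1}$. By the choice of $L$, the last exceeds the first by one. Thus $\operatorname{rk}B_1=\operatorname{rk}B_2$.

If $\tau_{t-1}(\bar b)=y$, then $\operatorname{rk}B_1=\rho$. In that case either $\operatorname{rk}B^+=\rho$ and $\tau_t(a)=y'$, which is type 0, or $\operatorname{rk}B^+=\rho+1$ and $\tau_t(a)=y$, which is type 1.

If $\tau_{t-1}(\bar b)=y'$, then $\operatorname{rk}B_1=\operatorname{rk}B_2=\rho+1$. The last row of $B_2$ is then outside the span of its other rows, so the same holds for $B^+$. Hence $\operatorname{rk}B^+=\rho+2$ and $\tau_t(a)=y$, which is type 2.

So $\tau_t\ne\tau_{t-1}$ exactly in type 1. The number of inversions of $w_t$ changes by $+1,0,-1$ in types $0,1,2$. This proves both formulas.

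In type 1, choose a $\rho$-minor of $B$ with $\det p_{I,J}\ne0$. Then also $\det p_{I+a,J+b}\neq0$: the Schur complement of $p_{I,J}$ in $B^+$ has rank one and vanishes outside its corner. So $G$ contains perfect matchings of $I$ with $\bar J$ and of $I+a$ with $\bar J+\bar b$. Counting barred and unbarred vertices in the component of $a$ shows that it contains $\bar b$. ∎

In particular, each cycle of $\tau$ lies in a component of $G$.

Note that $B_1,B_2,B^+$ are $t$-good and $B$ is $(t-1)$-good. For each box of type 0 or 1, fix a $\rho$-minor of $B$ with $\det p_{I,J}\ne0$. In type 1, put
$$p'_t=\det p_{I+a,J+b}/\det p_{I,J}\ne0.$$

## 4. Removing one generator at a time

Put $A=\mathbb Z/\ell$. Let $Q\subseteq A^\Omega$ consist of the vectors with sum zero on each component of $G$. It is a free $A$-module of rank $m+n-c$, spanned by the $\beta_s$ for the edges $s$ of $G$.

Let $F\subseteq\mathcal C$ be the image of $\phi_p$. It has a basis of units $\gamma^\mu$, one of each degree $\mu\in eQ$. Thus $\dim F$ is $1$ for odd $\ell$ and $2^{m+n-c}$ for even $\ell$. By Lemma 5, $\gamma_s\in F$ for $s\in D$.

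For $0\le t\le mn$, let $S_t$ be generated by $F$, by $X_s$ for $s\le t$, and by $T_s$ for $s\in D$ with $s>t$. In the following relations, $Z_s$ denotes whichever of $X_s,T_s$ is a generator.

- **(a)** The $X_s$ satisfy the quantum matrix relations.
- **(b)** $Z_uT_s=q^{(\beta_u,\beta_s)}T_sZ_u$ for $u<s$.
- **(c)** $\gamma^\mu Z_s=q^{(\mu,\beta_s)}Z_s\gamma^\mu$.
- **(d)** $X_s^e=p_s\gamma_s$ and $T_s^e=p'_s\gamma_s$.

Relations (a)–(c) define an iterated Ore extension of $F$. In it, each relator in (d) commutes up to sign with every generator, by (5). Hence the ordered monomials in the $Z_s$ with exponents less than $e$ form an $F$-basis of $S_t$.

The $S_{mn}$-modules are exactly the $R$-modules over $p$. By (6), a minor $[I|J]$ with $I\times J\subseteq\lambda_t$ is a unit of $S_t$ if $\det p_{I,J}\ne0$, and is nilpotent otherwise.

For $t\ge1$, let $S'_t\subseteq S_t$ be the subalgebra generated by all generators except $X_t$. Then $S_t=\bigoplus_{k<e}X_t^kS'_t$. In types 0 and 2 we have $S_{t-1}=S'_t$. In type 1 we have $S_{t-1}=\bigoplus_{k<e}T_t^kS'_t$.

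Every simple $S'_t$-module $W$ embeds in a simple $S_t$-module, namely in any simple quotient of $S_t\otimes_{S'_t}W\neq0$.

**Lemma 6.** Let $V$ be a simple module over $S_t$ or $S'_{t+1}$, and let $B$ be a $t$-good block. Then all quantum minors of $B$ of any size $k>\operatorname{rk}B$ act as zero on $V$.

*Proof.* The common kernel of these minors is a submodule. For the $X_u$ this is Lemma 4, and the other generators commute with each minor up to a scalar. It remains to show that the common kernel is nonzero.

Let $U\subseteq V$ be a simple submodule for the algebra generated by the entries of $B$. We show that each $k$-minor $[I|J]$ of $B$ kills $U$, by descending induction on $\sum_{i\in I}i-\sum_{j\in J}j$. The other minors in (3) have a larger value of this quantity. So on $U$, the minor $[I|J]$ commutes with each entry of $B$ up to a nonzero scalar, and its kernel in $U$ is a submodule. The minor is nilpotent, so this kernel is $U$. ∎

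**Proposition 7.** There is a bijection from the isomorphism classes of simple $S_t$-modules to those of simple $S_{t-1}$-modules. It preserves dimension in types 0 and 1, and divides dimension by $e$ in type 2.

*Proof.* Write $t=(a,b)$, $X=X_t$, $S'=S'_t$, $\sigma=\sigma_t$ and $\delta=\delta_t$. For a minor $\Gamma$ of $B$, let $\Gamma^+$ be the minor obtained by adding row $a$ and column $b$. Then $\Gamma^+-\Gamma X\in R_{t-1}$. Let $V$ be a simple $S_t$-module.

**Type 2.** A nonzero $(\rho+2)$-minor of $p$ in $B^+$ must use row $a$ and column $b$. So there is a $(\rho+1)$-minor $\Delta$ of $B$ such that $\Delta^+$ is a unit.

Let $W\subseteq V$ be a simple $S'$-submodule. Then $V=\sum_{k<e}X^kW$, and $\Delta W=0$ by Lemma 6. Put $\partial=(\Delta^+)^{-1}\Delta$. Lemma 1 gives $\partial X=q^2X\partial+1-q^2$, so
$$\partial X^kv=(1-q^{2k})X^{k-1}v\qquad(v\in W,\ k\geq 1).$$
These coefficients are nonzero for $0<k<e$. Applying powers of $\partial$ shows that $V=\bigoplus_{k<e}X^kW\cong S_t\otimes_{S'}W$ and that $W=\ker\Delta$. Every simple $S'$-module occurs as such a $W$. So $V\mapsto\ker\Delta$ is the required bijection.

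**Types 0 and 1.** Let $\Delta=[I|J]$ be the chosen $\rho$-minor, which is a unit. Put
$$T=\Delta^{-1}\Delta^+=X-d.$$
Here $d$ lies in the image of $R_{t-1}$ and is homogeneous of degree $\beta_t$ modulo $\ell$.

In type 0, Lemma 6 for $B^+$ gives $\Delta^+V=0$. So $X$ acts as $d\in S'$, and restriction to $S'$ is the required bijection.

Assume now that the type is 1. By Lemma 6, the $(\rho+1)$-minors of $B_1$ and $B_2$ kill $V$. Call these minors *null*.

*Step 1: on $V$, we have $\Gamma^+=\Gamma T$ for every $\rho$-minor $\Gamma$ of $B$.*

Apply (1) to the pair $(I,J+b)$ and a row $i\in[i_0,a-1]$. The right side is zero or a multiple of a null minor. Multiplying on the right by $\Delta^{-1}$ gives
$$X_{ib}=\sum_{j\in J}X_{ij}\kappa_j\quad\text{on }V,$$
with operators $\kappa_j$ independent of $i$. Define $T'$ by $X=\sum_{j\in J}X_{aj}\kappa_j+T'$.

Expand $\Gamma^+$ along column $b$ by (2), and substitute these expressions. By (2) again, the coefficient of each $\kappa_j$ is zero or a multiple of a null minor of $B_2$. Hence $\Gamma^+=\Gamma T'$ on $V$. Taking $\Gamma=\Delta$ gives $T'=T$.

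*Step 2: on $V$, we have $Tx=\sigma(x)T$ for $x=X_u$, $u<t$.*

Lemma 4 for $B^+$ gives a $\Lambda$-homogeneous identity in $R_t$,
$$\Delta^+x=\sum_\alpha x_\alpha\Gamma_\alpha^++\sum_\zeta x'_\zeta M_\zeta.\tag{7}$$
Here $x_\alpha,x'_\zeta$ are scalar multiples of generators, the $\Gamma_\alpha$ are $\rho$-minors of $B$, and the $M_\zeta$ are null. No $x_\alpha$ is a multiple of $X$: comparing the $a$ and $\bar b$ coordinates of the degrees would force $u=t$.

Compare coefficients of $X$ in (7), using $R_t=\bigoplus_kR_{t-1}X^k$. This shows that $\Delta\sigma(x)-\sum_\alpha x_\alpha\Gamma_\alpha$ is a linear combination of null minors. So by (7) and Step 1, on $V$,
$$\Delta Tx=\sum_\alpha x_\alpha\Gamma_\alpha T=\Delta\sigma(x)T.$$
Cancel $\Delta$.

*Step 3: the bijection.*

Let $T_t$ act on $V$ as $T$. Relations (b) and (c) follow from Step 2 and homogeneity. Since $\Delta$ and $\Delta^+$ commute, (6) gives $T^e=p'_t\gamma_t$. So $V$ is an $S_{t-1}$-module. It is simple because $X=T+d$.

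Conversely, let $V'$ be a simple $S_{t-1}$-module. It is semisimple over $S'$, since $T_t$ is a unit normalizing $S'$. Step 2 says that
$$\delta(x)=dx-\sigma(x)d\qquad(x=X_u,\ u<t)$$
holds on every simple $S_t$-module. So it holds on every simple $S'$-module, and hence on $V'$. Therefore the operator $X:=T_t+d$ satisfies (a). It satisfies (b) and (c) by homogeneity.

With this action, $\Delta^+=\Delta T_t$. Since $\Delta$ commutes with $T_t$,
$$(\Delta^+)^e=\Delta^ep'_t\gamma_t=\det(p_{I+a,J+b})\,\gamma_{I+a}\gamma_{\bar J+\bar b}.$$
By Lemma 2, the left side is $\Delta^eX^e$ plus a polynomial in the $Y_u$ with $u<t$. The right side is the same expression with $p_t\gamma_t$ in place of $X^e$. Thus $X^e=p_t\gamma_t$, and $V'$ is a simple $S_t$-module. The two constructions are mutually inverse. ∎

## 5. The algebra $S_0$

This section applies to any graph $G$ with edges of the form $i\bar j$, any set $D$ of boxes whose two ends lie in one component of $G$, and any nonzero constants $p'_s$. We put $\tau=\tau_D$.

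**Proposition 8.** The algebra $S_0$ is semisimple. For odd $\ell$ it has $\ell^\nu$ simple modules, each of dimension $\ell^{(|D|-\nu)/2}$. For even $\ell$ it has $2^{m+n-c-2h}e^\nu$ simple modules, each of dimension $2^he^{(|D|-\nu)/2}$.

*Proof.* Renumber the boxes of $D$ as $1,\dots,k$. The basis
$$z=T_1^{x_1}\cdots T_k^{x_k}\gamma^\mu\qquad(0\le x_s<e,\ \mu\in eQ)$$
exhibits $S_0$ as a twisted group algebra of an abelian group. Its order $e^k\dim F$ is invertible in $\mathbb K$, so $S_0$ is semisimple. The dual group acts with fixed algebra $\mathbb K$, so it permutes the simple factors transitively. Hence all simple modules have the same dimension. Their number equals the number of central basis elements.

We claim that $z\mapsto y=\sum_sx_s\beta_s+\mu$ is a bijection from the central basis elements to
$$\mathcal Y=\{y\in Q:\ \tau y=-y,\ \ (y,Q)\subseteq2A\}.$$

For an edge $u$ of $G$, the elements $z$ and $\gamma_u$ commute up to $q^{e(y,\beta_u)}$. So $z$ centralizes $F$ exactly when $(y,Q)\subseteq2A$.

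Put $y_s=y-2\sum_{u\le s}x_u\beta_u$. Since $2\mu=0$, we have $y_k=-y$. Relations (b) and (c) give
$$zT_s=q^{2x_s-(y_{s-1},\beta_s)}T_sz.$$
So $z$ commutes with $T_s$ exactly when
$$2x_s=(y_{s-1},\beta_s)\quad\text{in }A.\tag{8}$$
Let $\pi_s$ be the transposition of box $s$. It acts by $v\mapsto v-(v,\beta_s)\beta_s$, so (8) says $y_s=\pi_sy_{s-1}$. For central $z$ we obtain $\tau^{-1}y=y_k=-y$, and therefore $y\in\mathcal Y$.

Conversely, let $y\in\mathcal Y$ and put $y_s=\pi_s\cdots\pi_1y$. Each $\pi_s$ preserves $Q$, so $(y_{s-1},\beta_s)\in2A$. Hence (8) has a unique solution with $0\le x_s<e$. Summing gives $2\sum x_s\beta_s=y-y_k=2y$. So $\mu=y-\sum x_s\beta_s$ lies in the $2$-torsion of $Q$, which is $eQ$. This gives the unique central basis element of degree $y$ and proves the claim.

We count $\mathcal Y$ one component $C$ at a time. The conditions on $y|_C$ are:

- its coordinates alternate in sign along each cycle of $\tau$;
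- they are all congruent modulo $2A$;
- their sum is zero.

A cycle of even length has one parameter in $A$ and contributes $0$ to the sum. A cycle of odd length carries a constant $v$ with $2v=0$ and contributes $v$. Let $\nu_C$ be the number of cycles of even length in $C$. There are four cases.

1. *$\ell$ is odd.* There are $\ell^{\nu_C}$ solutions.
2. *$\ell\equiv2\pmod4$.* Write $A=\mathbb Z/e\times\mathbb Z/2$. The first factor gives $e^{\nu_C}$ solutions. In the second factor $y$ is constant on $C$ with sum zero. This gives two solutions if $|C|$ is even and one otherwise.
3. *$4\mid\ell$ and $o_C=0$.* Choosing the common parity and then the parameters gives $2e^{\nu_C}$ solutions.
4. *$4\mid\ell$ and $o_C>0$.* The odd cycles carry values in $\{0,e\}\subseteq2A$ with sum zero. All other parameters lie in $2A$. This gives $2^{o_C-1}e^{\nu_C}$ solutions.

In cases 2–4 the count equals $2^{|C|-1-2h_C}e^{\nu_C}$. Multiplying over $C$ gives the number of simple modules. Their dimension is $(e^{k}\dim F/|\mathcal Y|)^{1/2}$, which is the stated value. ∎

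## 6. Proofs of the theorems

### Theorem A

Existence and uniqueness of $p$ are Lemma 3. If $\mathcal I_{r+1}V=0$, then $\operatorname{rank}p\le r$ by (6). The converse is Lemma 6 for the whole rectangle.

By Proposition 7, the simple modules over $p$ correspond bijectively to the simple $S_0$-modules, and their dimensions are $e^{n_2}$ times as large. Now apply Proposition 8 and the identities $N=|D|+2n_2$, $\tau=\tau_D$ of Lemma 5. ∎

### Theorem B

The ring $R/\mathcal I_{r+1}$ is a domain over every field [GL]. Extending scalars preserves multilinear identities, so we may take the field to be algebraically closed. The PI degree of an affine prime PI algebra is then the largest dimension of a simple module, and it is unchanged by central localization [BG, I.13].

The $\ell$-th powers of the minors of size at most $r$ are central, by Lemma 2 and (5). They are nonzero in this domain, because $\mathcal I_{r+1}$ is generated in degree $r+1$. Invert them. Every simple module of the localization lies over a matrix $p$ of rank $r$ all of whose minors of size at most $r$ are nonzero.

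For such $p$ the graph $G$ is connected. We claim that
$$\tau(i)=\begin{cases}\overline{n+1-i}&i\le r,\\ i-r&i>r,\end{cases}\qquad\tau(\bar j)=\begin{cases}m+1-j&j\le r,\\ \overline{j-r}&j>r.\end{cases}\tag{9}$$
In each case, earlier rows of $\hat p$ can be used to clear the given row in all columns before the one listed:

- For row $i\le r$, use rows $1,\dots,i-1$.
- For row $i>r$, use rows $i-r,\dots,i-1$ to clear all barred columns.
- For row $\bar j$, put $k=\min(j,r)$. Use rows $m-k+1,\dots,m$ to clear columns $\bar j,\dots,\overline{j-k+1}$. Then use the unit rows $\bar n,\dots,\overline{j+1}$.

So $\tau(x)$ is never earlier than the column listed in (9). Both maps are bijections, so they agree.

By (9), $w$ exchanges two adjacent intervals of lengths $m-r$ and $n-r$. Hence
$$N=mn-(m-r)(n-r)=r(m+n-r).$$

To find the cycles, label $\bar j$ by $j'=n+1-j$. Then $\tau$ runs down through the unbarred labels in a residue class $x$ modulo $r$. It next runs up through the labels $j'$ in the class $x$. It then moves to the largest unbarred label in the class $x+m-n$.

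So $\tau$ has $g$ cycles, each consisting of all labels $i$ and $j'$ in one class modulo $g$. In each cycle the numbers of unbarred and barred labels differ by $(m-n)/g$. Thus every cycle length has the parity of $(m-n)/g$.

It follows that $(\nu,o_\Omega)=(g,0)$ if $(m-n)/g$ is even, and $(\nu,o_\Omega)=(0,g)$ otherwise. Theorem A gives the formula. ∎

### Theorem C

Take $\mathbb K=\mathbb C$ and let $G$ have edge set $D$. Then $S_0$ is a quotient of the quantum torus with matrix $M(D)$. If the nonzero blocks of $M(D)$ are given by $d_1,\dots,d_k$, every simple module of this torus has dimension $\prod_i\ell/\gcd(\ell,d_i)$ [DP1, §7].

Let $u$ and $f$ be the claimed numbers of blocks with $d=1$ and $d=4$. Since $o_C\equiv|C|\pmod 2$, we have $h=u-f$ when $4\mid\ell$. Now compare with Proposition 8 as $\ell$ varies.

- Odd $\ell$ shows that $k=(|D|-\nu)/2$ and that every $d_i$ is a power of $2$.
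- $\ell=2$ shows that exactly $u$ of the $d_i$ equal $1$.
- $\ell=2^j$ with $j\ge2$ gives $\prod_i\gcd(2^j,d_i)=2^{k-u+f}$.

The last product is independent of $j$, so every $d_i$ divides $4$. Its value shows that exactly $f$ of them equal $4$. ∎

**The full rectangle.** If all minors of $p$ are nonzero, the condition $\operatorname{rk}B_1=\operatorname{rk}B_2$ forces $B$ to be square, so every box has type 1. Hence $\tau_D$ for the full rectangle is given by (9) with $r=\min(m,n)$. With $g=\gcd(m,n)$, the number of blocks with $d=4$ is therefore $\lfloor(g-1)/2\rfloor$ if $(m-n)/g$ is odd, and $0$ otherwise. When $\min(m,n)$ is prime, this is the count in [JJ, §4].
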